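\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin=1.3in,vmargin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HHH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Tangent spheres and the gap theorem]{Tangent spheres and a short proof of the gap theorem for CMC hypersurfaces in $\SSS^n\times\RR$ and $\HHH^n\times\RR$}
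\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the gap theorem of Alencar, Batista and Rosenberg for constant-mean-curvature hypersurfaces in $\SSS^n\times\RR$ and $\HHH^n\times\RR$, with their threshold and on their whole range of mean curvatures. The hypersurface is compared at each point with the tangent rotational sphere. The equality case then follows from uniqueness for an ordinary differential equation, and the error in the Simons identity reduces to two explicit terms. One elementary lemma on the profile controls these terms in both products. The proof also includes the endpoint of the pinching for closed hypersurfaces and, under strict pinching, needs only completeness.
\end{abstract}
\maketitle

\section{Introduction}
The Abresch--Rosenberg differential \cite{AR} shows that constant-mean-curvature (CMC) spheres in $\SSS^2\times\RR$ and $\HHH^2\times\RR$ are rotational, and Batista \cite{Batista} proved a gap theorem for the corresponding trace-free tensor. Alencar, Batista and Rosenberg \cite{ABR} recently extended this tensor to hypersurfaces of $\QQ^n_c\times\RR$, where $\QQ^n_1=\SSS^n$ and $\QQ^n_{-1}=\HHH^n$. Their main result states that a closed CMC immersion is a rotational sphere when the tensor stays below an explicit threshold. For $n\geq3$ the tensor is not Codazzi in general, and much of their proof is devoted to the one-variable estimates needed to absorb the resulting error.

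This note gives a proof in which those estimates are replaced by one short lemma. The error can be evaluated exactly, and the formula shows which inequality on the profile is needed. That inequality holds for every rotational sphere, for the same reason in both products.

\subsection*{The tensor and its integral identity}
Let $n\geq2$ and let $\Sigma^n\to\QQ^n_c\times\RR$ be a two-sided CMC immersion with shape operator $A$ and mean curvature $h=\tr A/n$. Split the vertical unit field into tangent and normal parts, $\xi=T+\nu N$, and put $s=|T|^2=1-\nu^2$. We always assume
\begin{equation}\label{range}
h>0\quad(c=1),\qquad nh>n-1\quad(c=-1).
\end{equation}
For such $h$ there is an embedded rotational CMC sphere $\mathcal S$ of mean curvature $h$ \cite{HH,Pedrosa}. Its principal curvatures are functions of $s\in[0,1]$: the meridian curvature $a(s)$, and the orbit curvature $b(s)$ of multiplicity $n-1$. Primes denote $d/ds$. With $\kappa=(a-b)/s$, define on $\Sigma$
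\begin{equation}\label{Edef}
A_0=b(s)\Id+\kappa(s)\,T\otimes T,\qquad E=A-A_0 .
\end{equation}
The tensor of \cite{ABR} is
\[
B=2hE=2h(A-h\Id)-k(s)\Big(T\otimes T-\frac sn\Id\Big),\qquad k=2h\kappa .
\]
It vanishes on $\mathcal S$ by construction. The converse is the classification in \cite[Theorem 1]{ABR}.

\begin{maintheorem}\label{main-equality}
If $\Sigma$ is connected and complete and $B\equiv0$, then $\Sigma$ is congruent to $\mathcal S$.
\end{maintheorem}

Let $\mu_i$ be the eigenvalues of $E$ and $K_{ij}$ the sectional curvatures of the coordinate planes of an orthonormal eigenframe. Write $\mathcal R=\sum_{i<j}K_{ij}(\mu_i-\mu_j)^2$. The next statement is the identity of \cite[Theorem 2]{ABR} with its error terms evaluated.

\begin{maintheorem}\label{main-identity}
The function $\omega=\frac{4n}{n-1}\,a'(\kappa-a')$ is positive on $[0,1]$. If $\Sigma$ is closed, then
\begin{equation}\label{main-int}
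\int_\Sigma\Big\{|\nabla E|^2+\omega\nu^2|ET|^2+\mathcal R-s(1-s)\kappa^2|E|^2\Big\}=0 .
\end{equation}
\end{maintheorem}

\subsection*{The gap theorem}
Put $\eta=\sqrt{(n-1)/n}$ and
\begin{equation}\label{qP}
\begin{gathered}
q_0=\begin{cases}n(1-s+ab),&c=1,\\ ab-(1-s)+(n-1)(b^2-1),&c=-1,\end{cases}\\
q=q_0-s(1-s)\kappa^2,\qquad
\mathcal P=\frac{n-2}{2\eta}+\frac{\eta s|\kappa|}{h}.
\end{gathered}
\end{equation}
The functions $q$ and $\mathcal P$ are those of \cite{ABR}; see Remark \ref{same-q}.

\begin{maintheorem}\label{main-gap}
Suppose that
\begin{equation}\label{gap-range}
h>\Big(n\int_0^{\pi/2}\sin^{n-1}r\,dr\Big)^{-1}\quad(c=1),\qquad h>1\quad(c=-1).
\end{equation}
Then $q>0$ on $[0,1]$ and
\[
R_*:=\min_{0\leq s\leq1}2h^2\Big(\sqrt{\mathcal P(s)^2+q(s)/h^2}-\mathcal P(s)\Big)>0 .
\]
A connected, two-sided CMC immersion $\Sigma^n\to\QQ^n_c\times\RR$ of mean curvature $h$ is congruent to $\mathcal S$ in each of the following cases:
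\begin{enumerate}
\item[(i)] $\Sigma$ is closed and $\sup_\Sigma|B|\leq R_*$;
\item[(ii)] $\Sigma$ is complete and $\sup_\Sigma|B|<R_*$.
\end{enumerate}
\end{maintheorem}

For $n\geq3$, $\Sigma$ closed and strict pinching, this is \cite[Theorem 4]{ABR}. A second gap theorem, \cite[Theorem 3]{ABR}, uses closed-form constants $a_0,a_1$, recalled in \eqref{constants}. It is a consequence of the first, and it too extends to complete immersions in both products.

\begin{corollary}\label{explicit}
Let $n\geq3$ and $a_0>0$, and put $x_+=2h^2\big(\sqrt{a_1^2+a_0/h^2}-a_1\big)$. Then \eqref{gap-range} holds and $x_+<R_*$. Hence a connected, complete $\Sigma$ with $\sup_\Sigma|B|\leq x_+$ is congruent to $\mathcal S$. The condition $a_0>0$ holds if $h^2\geq8$, and $x_+/h^2\to2/\eta$ as $h\to\infty$.
\end{corollary}

\subsection*{Scope and comparison with earlier proofs}
The tensor and the thresholds are due to \cite{ABR}. From that paper we also keep the use of an integrated commutation formula, as in \cite{CY}, the splitting of the tensor along $T$, and the estimate of $\mathcal R$ by Okumura's inequality \cite{Okumura}, as in \cite{AdC}. Table \ref{comparison} lists the steps that are replaced. No result of \cite{ABR} is used in our proofs. Its jointly optimized threshold, and its comparisons of the thresholds with convexity and to second order in $h$, are not treated here.

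\begin{table}[htbp]
\caption{Steps of \cite{ABR} and their replacements.}\label{comparison}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.15\textwidth}p{0.44\textwidth}p{0.33\textwidth}@{}}
\hline
Step & In \cite{ABR} & Here\\
\hline
Profile & Riccati analysis, Taylor expansions and several barriers, separately for $c=\pm1$ (Lemmas 3.2, 7.1, 7.2, 7.4) & Lemma \ref{bounds}\\
Zero set & Local classification, analytic regularity and continuation (Section 4) & Uniqueness for an ODE along geodesics\\
Defect & Cancellation by calculation, then a maximum of three functions & Subtraction of the tangent sphere, then an exact formula\\
Threshold $x_+$ & A second set of estimates (Section 6) & The inequality $x_+<R_*$\\
\hline
\end{tabular}
\end{table}

Comparing a second fundamental form with that of a tangent model is an idea used by G\'alvez and Mira \cite{GM} for surfaces. Our Ricci estimate adapts that of Leung \cite{Leung} by measuring $A$ from $A_0$ instead of $h\Id$.

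Where the pinching forces strict convexity, rigidity of closed immersions also follows from the theorem of de Lima, Manfio and dos Santos \cite{LMS}. In $\SSS^n\times\RR$, however, $R_*$ can exceed the level that forces convexity pointwise \cite[Theorem 5]{ABR}. The filling theorem of Alencar and Batista \cite{AB} makes reflection available for some nonconvex immersions, but their rigidity theorem in $\SSS^n\times\RR$ assumes confinement to a hemisphere. We use neither convexity nor reflection.

\textbf{Organization}. After the conventions of Section \ref{geometry}, Section \ref{profile} proves the lemma on the profile. Sections \ref{equal-section} and \ref{simons-section} prove Theorems \ref{main-equality} and \ref{main-identity}. Section \ref{gap-section} contains the curvature estimates and the proofs of Theorem \ref{main-gap} and Corollary \ref{explicit}.

\section{Geometry and conventions}\label{geometry}
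We take $AX=-\bar\nabla_XN$. Because $\xi$ is parallel,
\begin{equation}\label{compat}
\nabla_XT=\nu AX,\qquad X(s)=2\nu\ip{AX}T .
\end{equation}
In an orthonormal frame, the Gauss equation reads
\begin{equation}\label{gauss}
K_{ij}=c(1-T_i^2-T_j^2)+A_{ii}A_{jj}-A_{ij}^2\qquad(i\neq j).
\end{equation}
The Codazzi equation is $(\nabla_XA)Y-(\nabla_YA)X=-\bar R(X,Y)N$. We need only the fact that its right side is the same for two hypersurfaces at a point where they have a common normal.

A symmetric trace-free operator $E$ with eigenvalues $\mu_i$ satisfies
\begin{equation}\label{okumura}
|EX|\leq\eta|E||X|,\qquad n\tr E^3\geq-\frac{n-2}{\eta}|E|^3 .
\end{equation}
The first inequality follows from $\mu_i^2=(\sum_{j\neq i}\mu_j)^2\leq(n-1)(|E|^2-\mu_i^2)$. The second is Okumura's; it is the expansion of $\sum_i(\mu_i+\eta|E|)\big(\mu_i-\frac{\eta}{n-1}|E|\big)^2\geq0$.

\section{The model sphere}\label{profile}
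Let $f(r)=\sin r$ for $c=1$ and $f(r)=\sinh r$ for $c=-1$. Dots denote $d/dr$. Put $m=\dot f/f$, so that $\dot m=-c-m^2=-f^{-2}$, and
\[
\rho(r)=nh\,f(r)^{1-n}\int_0^rf(u)^{n-1}\,du,\qquad\text{so that}\qquad \dot\rho+(n-1)m\rho=nh .
\]
Differentiating gives $\frac{d}{dr}(f^{n-1}\dot\rho)=(n-1)f^{n-3}\rho>0$. Since $\dot\rho(0)=h$, we have $\dot\rho>0$.

We recall the standard description of $\mathcal S$ (see \cite[\S4]{LMS} or \cite[\S4]{LEN}). Under \eqref{range} there is $r_0$ with $\rho(r_0)=1$. The radial graph of slope $\rho/\sqrt{1-\rho^2}$ over a ball of radius $r_0$, together with its reflection in the level of its boundary, is the smooth embedded sphere $\mathcal S$. For the inner normal,
\[
s=\rho^2,\qquad a=\dot\rho>0,\qquad b=m\rho,\qquad a+(n-1)b=nh ,
\]
and $T$ is tangent to the meridians.

The function $\rho$ is odd and analytic with $\dot\rho>0$, and $b$ is even and analytic in $r$. So $b$ is analytic in $s\in[0,1]$, with $b(0)=h$. Hence $\kappa=n(h-b)/s$ is analytic on $[0,1]$, and
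\begin{equation}\label{ab}
a=h+\eta^2s\kappa,\qquad b=h-\frac{s\kappa}n .
\end{equation}
In particular $E$ is smooth and trace-free. From $\dot b=(a-b)m-c\rho=\rho(\kappa b-c)$ and $\dot s=2\rho a$ we obtain the profile equation
\begin{equation}\label{ode}
2ab'=\kappa b-c=:\zeta .
\end{equation}
Put $\mathcal K=2n/(n+2)$ for $c=1$ and $\mathcal K=2(n-1)/n$ for $c=-1$.

\begin{lemma}\label{bounds}
For every $h$ in \eqref{range}, the following hold on $[0,1]$.
\begin{enumerate}
\item[(a)] $0<c\kappa\leq\mathcal K/(2h)$. In particular $|\kappa|<1/h$, and $|\kappa|<1$ if $c=-1$.
\item[(b)] The ratio $t=a'/\kappa$ satisfies $0<t<1$. In particular $c\zeta<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $y=c\kappa$. Since $nb'=-\kappa-s\kappa'$, equation \eqref{ode} becomes
\[
\frac{2a}{n}\,sy'=1-gy,\qquad g=b+\frac{2a}n=\frac{nh}{n-1}+\frac{(n-2)a}{n(n-1)}>0 .
\]
At a minimum point of $y$ on $[0,1]$, endpoints included, $sy'\leq0$. There $gy\geq1$, so $y>0$ everywhere. At a maximum point $sy'\geq0$, so $gy\leq1$ there. Finally $g\geq2h/\mathcal K$: use $a>0$ if $c=-1$, and $a=h+\eta^2sy\geq h$ if $c=1$.

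(b) As $a'=-(n-1)b'$, equations \eqref{ode} and \eqref{ab} give
\[
(2t-1)a+nh=\frac{n-1}{|\kappa|},\qquad \frac{s\kappa'}{\kappa}=\frac{nt}{n-1}-1 .
\]
Differentiate the first identity, multiply by $s$, and use the second:
\[
2as\,t'=\frac{n-1-nt}{|\kappa|}-s\kappa\,t(2t-1).
\]
The right side is positive where $t=0$. Where $t=1$ it equals $-(1+cs\kappa^2)/|\kappa|$, which is negative by (a). Since $t(0)=(n-1)/n$, the function $t$ cannot reach $0$ or $1$ for a first time. Lastly, $c\zeta=-2at|\kappa|/(n-1)<0$.
\end{proof}

For $n=2$ we have $g\equiv2h$, and the proof of (a) gives $k\equiv c$. Thus $B$ is then the Abresch--Rosenberg tensor.

On $\mathcal S$ the function $\nu$ takes every value in $[-1,1]$. Isometries of $\QQ^n_c$ and vertical translations act transitively on the ambient unit vectors with a given vertical component. Consequently, for each $p\in\Sigma$, one of these motions takes $\mathcal S$ to a sphere $\mathcal S_p$ that passes through the image of $p$ with inner normal $N(p)$. We call $\mathcal S_p$ the \emph{tangent sphere}. Its shape operator at that point is $A_0(p)$.

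\section{The equality case}\label{equal-section}
\begin{proof}[Proof of Theorem \ref{main-equality}]
For any ambient unit vector $N$, formula \eqref{Edef} with $T=\xi-\ip\xi NN$ defines an operator $A_0(N)$ on $N^\perp$, smooth in $N$. On a hypersurface with $A=A_0$, the position $y$, velocity $V$ and normal $N$ along a unit-speed geodesic satisfy
\[
\frac{dy}{d\ell}=V,\qquad \bar\nabla_VV=\ip{A_0(N)V}{V}N,\qquad \bar\nabla_VN=-A_0(N)V .
\]
This is a smooth ordinary differential equation on the bundle of ambient orthonormal pairs $(V,N)$, and it does not depend on the hypersurface. Fix $p\in\Sigma$. By uniqueness, the immersion sends each geodesic from $p$ to the geodesic of $\mathcal S_p$ with the same initial velocity. These geodesics cover $\Sigma$ by completeness, so the immersion is a local isometry $\Sigma\to\mathcal S_p$. It is a covering because $\Sigma$ is complete, and an isometry because $\mathcal S_p$ is simply connected.
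\end{proof}

\section{The Codazzi defect and the Simons identity}\label{simons-section}
Write $D_{ijk}=\nabla_iE_{jk}-\nabla_jE_{ik}$ and $|D|^2=\sum_{i,j,k}D_{ijk}^2$.

\begin{proposition}\label{defect}
At every point of $\Sigma$,
\begin{equation}\label{exact}
\tfrac12|D|^2+|\diver E|^2=s(1-s)\kappa^2|E|^2-\omega\nu^2|ET|^2 .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{compat}, $\nabla_XA_0=M(AX)$, where
\[
M(V)=2\nu\ip VT\big(b'\Id+\kappa'\,T\otimes T\big)+\nu\kappa\,(V\otimes T+T\otimes V).
\]
Fix $p$, and let $\tilde A$, $\tilde\nabla$ be the shape operator and connection of $\mathcal S_p$. The same formula on $\mathcal S_p$ gives $\tilde\nabla_X\tilde A=M(A_0X)$ at $p$. Therefore, at $p$,
\[
\nabla_XE=W_X-M(EX),\qquad W=\nabla A-\tilde\nabla\tilde A .
\]
The $3$-tensor $W$ is totally symmetric by the two Codazzi equations. It is trace-free because both mean curvatures are constant. So $W$ contributes neither to $D$ nor to $\diver E$.

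Choose an orthonormal basis with $T=\sqrt s\,e_1$, and let $\alpha,\beta,\lambda$ range over $2,\dots,n$. Put $\gamma=\nu\sqrt s\,\kappa$ and $\tau=-2b'/\kappa=2t/(n-1)$. Since $a=b+s\kappa$,
\[
M(V)_{11}=2t\gamma V_1,\qquad M(V)_{1\alpha}=\gamma V_\alpha,\qquad M(V)_{\alpha\beta}=-\tau\gamma V_1\delta_{\alpha\beta}.
\]
Hence $D_{\alpha\beta1}=0$ and
\begin{gather*}
D_{1\alpha1}=\gamma(2t-1)E_{1\alpha},\qquad
D_{1\alpha\beta}=\gamma(E_{\alpha\beta}+\tau E_{11}\delta_{\alpha\beta}),\\
D_{\alpha\beta\lambda}=\gamma\tau(E_{1\alpha}\delta_{\beta\lambda}-E_{1\beta}\delta_{\alpha\lambda}),\\
(\diver E)_1=\gamma(1-2t)E_{11},\qquad (\diver E)_\alpha=\gamma(\tau-1)E_{1\alpha}.
\end{gather*}
Summing the squares and using $\sum_\alpha E_{\alpha\alpha}=-E_{11}$, we find
\[
\tfrac12|D|^2+|\diver E|^2=\gamma^2\Big\{\sum_{\alpha,\beta}E_{\alpha\beta}^2+(1+C)\sum_\alpha E_{1\alpha}^2+CE_{11}^2\Big\},
\]
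where the same constant occurs in both places:
\begin{equation}\label{C}
C=(2t-1)^2+(n-1)\tau^2-2\tau=1-\frac{4n}{n-1}\,t(1-t).
\end{equation}
The expression in braces is $|E|^2-(1-C)|Ee_1|^2$, and $(1-C)\kappa^2=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-identity}]
Lemma \ref{bounds} gives $\omega>0$. With summation over repeated indices, let $Z_i=E_{jk}\nabla_jE_{ik}-E_{ik}\nabla_jE_{jk}$. Then
\[
\diver Z=\nabla_iE_{jk}\nabla_jE_{ik}-|\diver E|^2+E_{jk}(\nabla_i\nabla_j-\nabla_j\nabla_i)E_{ik}.
\]
The first term is $|\nabla E|^2-\frac12|D|^2$. By the Ricci identity, the last is $\sum_{i\neq j}K_{ij}\mu_j(\mu_j-\mu_i)=\mathcal R$. Integrate and insert \eqref{exact}.
\end{proof}

\begin{remark}\label{same-q}
In \cite{ABR} the function $q$ is defined as $q_0-s(1-s)\Lambda/(4h^2)$, where
\[
\Lambda=\max\Big\{k^2,\ \hat\alpha^2,\ \tfrac12\big(\hat\alpha^2+\hat\eta^2+\tfrac{4(n-2)}{n^2}(k+sk')^2\big)\Big\},
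\]
$n\hat\alpha=(n-2)k+2(n-1)sk'$ and $n\hat\eta=(2-n)k+2sk'$. Since $k+sk'=n\tau k/2$, we have $\hat\alpha=(2t-1)k$ and $\hat\eta=(\tau-1)k$. The three entries are thus $k^2$, $(2t-1)^2k^2$ and $\frac12(1+C)k^2$. As $0<t<1$, \eqref{C} gives $\Lambda=k^2$, so the two definitions of $q$ agree.
\end{remark}

\section{Curvature estimates and the gap}\label{gap-section}
One expression bounds both $\mathcal R$ and the Ricci curvature. Put
\[
\Psi=q_0-\Big(\frac{(n-2)h}{\eta}+2\eta s|\kappa|\Big)|E|-|E|^2 .
\]

\begin{lemma}\label{curvature}
At every point, $\mathcal R\geq\Psi|E|^2$ and $\Ric\geq\eta^2\Psi$.
\end{lemma}
\begin{proof}
By \eqref{gauss}, the tangent sphere has sectional curvatures $K^0_{ij}=c+b^2+\zeta(T_i^2+T_j^2)$ in any orthonormal frame. Also $c+b^2+s\zeta=c(1-s)+ab$. Since $c\zeta<0$, the definition \eqref{qP} says that
\begin{equation}\label{q0min}
q_0=\min_{1\leq\vartheta\leq n}\big\{n(c+b^2)+\vartheta s\zeta\big\}.
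\end{equation}
In an eigenframe of $E$ we have $K_{ij}=K^0_{ij}+\mu_i(A_0)_{jj}+\mu_j(A_0)_{ii}+\mu_i\mu_j$. Multiply by $(\mu_i-\mu_j)^2$ and sum, using $\tr E=0$, $\tr A_0=nh$ and $\tr(A_0E)=\kappa\ip{ET}T$:
\[
\mathcal R=n(c+b^2)|E|^2+\zeta\big(s|E|^2+n|ET|^2\big)+nh\tr E^3-2\kappa\ip{ET}T|E|^2-|E|^4 .
\]
By \eqref{okumura}, $s|E|^2+n|ET|^2$ lies between $s|E|^2$ and $ns|E|^2$. So the first two terms add up to at least $q_0|E|^2$. Applying \eqref{okumura} to the next two gives $\mathcal R\geq\Psi|E|^2$.

For a unit vector $X$, the Ricci curvature of the tangent sphere is
\[
\Ric^0(X,X)=(n-1)(c+b^2)+\zeta\big(s+(n-2)\ip XT^2\big)\geq\eta^2q_0,
\]
by \eqref{q0min}, since the factor of $\zeta$ lies between $\eta^2s$ and $\eta^2ns$. The Gauss equation gives
\[
(\Ric-\Ric^0)(X,X)=(n-2)h\ip{EX}X-2\ip{(A_0-h\Id)X}{EX}-|EX|^2 .
\]
Here $|EX|\leq\eta|E|$, and $|(A_0-h\Id)X|\leq\eta^2s|\kappa|$ by \eqref{ab}. So the right side is at least $\eta^2(\Psi-q_0)$.
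\end{proof}

\begin{proof}[Proof of Theorem \ref{main-gap}]
\emph{Positivity.} If $c=1$, then \eqref{gap-range} means $\rho(\pi/2)>1$, that is, $r_0<\pi/2$. Hence $b>0$ and $s\kappa=n(h-b)<nh$. With $0<\kappa<1/h$ this gives $s\kappa^2<n$, and
\begin{equation}\label{qsphere}
q=nab+(1-s)(n-s\kappa^2)>0 .
\end{equation}
If $c=-1$, then $ab+(n-1)b^2=nhb=nh^2+hs|\kappa|$. Since $|\kappa|<1$,
\begin{equation}\label{qhyp}
q=n(h^2-1)+s\big(1+h|\kappa|-(1-s)\kappa^2\big)\geq n(h^2-1)>0 .
\end{equation}
Thus $\Phi_s(u)=q(s)-\mathcal P(s)u-u^2/(4h^2)$ decreases strictly on $[0,\infty)$ from a positive value. Its positive root is continuous in $s$, and $R_*$ is the minimum of these roots. So $R_*>0$. Since $|B|=2h|E|$,
\begin{equation}\label{PhiPsi}
\Phi_s(|B|)=\Psi-s(1-s)\kappa^2 .
\end{equation}

\emph{Case} (i). By \eqref{main-int}, \eqref{PhiPsi} and Lemma \ref{curvature},
\[
0\geq\int_\Sigma\Big\{|\nabla E|^2+\omega\nu^2|ET|^2+\Phi_s(|B|)\,|E|^2\Big\},
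\]
and all three terms are nonnegative. Hence $E$ is parallel and $\nu ET\equiv0$. At a lowest point $p$ of $\Sigma$ we have $T=0$, $\nu=\pm1$ and $A=h\Id+E$. The field $ET$ vanishes near $p$, so by \eqref{compat}
\[
0=\diver(ET)=\nu\tr(EA)=\nu|E|^2\quad\text{at }p .
\]
Being parallel, $E$ vanishes everywhere, and Theorem \ref{main-equality} applies.

\emph{Case} (ii). By Lemma \ref{curvature} and \eqref{PhiPsi}, $\Ric\geq\eta^2\min_s\Phi_s(\sup_\Sigma|B|)>0$. So $\Sigma$ is closed by the Bonnet--Myers theorem, and (i) applies.
\end{proof}

It remains to treat the closed-form threshold. Put $(\theta,c_-)=(1,0)$ for $c=1$, and $(\theta,c_-)=\big(1-(\frac{n-1}{nh})^2,1\big)$ for $c=-1$. With $\sigma=(n-2)\mathcal K^2/(4nh^2\theta)$, the constants of \cite{ABR} are
\begin{equation}\label{constants}
\begin{gathered}
16\varepsilon=\Big[\mathcal K+\frac{2\sqrt{n-1}}n(\mathcal K+\sigma)+2\sigma\Big]^2+\Big[\frac{(n-2)\mathcal K+2\sigma}n+2\sigma\Big]^2,\\
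a_0=nh^2-nc_--\frac{\eta^2\mathcal K^2}{4h^2}-\frac{\varepsilon}{h^2},\qquad
a_1=\frac{n-2}{2\eta}+\frac{\eta\mathcal K}{2h^2}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Corollary \ref{explicit}]
The equalities in \eqref{qsphere} and \eqref{qhyp}, and Lemma \ref{bounds}, hold for all $h$ in \eqref{range}. The lemma gives $\mathcal P\leq a_1$. If $c=-1$, then $q\geq n(h^2-1)>a_0$. If $c=1$, then $nab=nh^2+(n-2)hs\kappa-\eta^2s^2\kappa^2$ by \eqref{ab}. Since $\varepsilon>\mathcal K^2/16$,
\[
q\geq nh^2-\frac{\eta^2\mathcal K^2}{4h^2}-\frac{\mathcal K^2}{16h^2}>a_0 .
\]
In particular $q>0$. This implies \eqref{gap-range}, because $q(0)=n(h^2-1)$ for $c=-1$ and $q(1)=na(1)\cot r_0$ for $c=1$. Moreover $\Phi_s(x_+)>a_0-a_1x_+-x_+^2/(4h^2)=0$ for all $s$. So $x_+<R_*$, and Theorem \ref{main-gap}(ii) gives the rigidity.

If $h^2\geq8$, then $\theta>7/8$ and, as $\mathcal K<2$, $\sigma<1/7$. The two brackets in \eqref{constants} are then less than $5$ and $3$. Hence $\varepsilon<3$ and $a_0>7n-\frac12>0$. As $h\to\infty$, $a_0/h^2\to n$ and $a_1\to(n-2)/(2\eta)$. Since $(n-2)^2+4n\eta^2=n^2$, it follows that $x_+/h^2\to2/\eta$.
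\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} U. Abresch and H. Rosenberg, \emph{A Hopf differential for constant mean curvature surfaces in $\SSS^2\times\RR$ and $\HHH^2\times\RR$}, Acta Math. \textbf{193} (2004), 141--174.

\bibitem{AB} H. Alencar and M. Batista, \emph{Hypersurfaces of constant scalar curvature in spherical and hyperbolic products}, arXiv:2612.33625 (2026).

\bibitem{ABR} H. Alencar, M. Batista and H. Rosenberg, \emph{An Abresch--Rosenberg type tensor and a gap theorem for CMC hypersurfaces in $\SSS^n\times\RR$ and $\HHH^n\times\RR$}, arXiv:2610.14223 (2026).

\bibitem{AdC} H. Alencar and M. do Carmo, \emph{Hypersurfaces with constant mean curvature in spheres}, Proc. Amer. Math. Soc. \textbf{120} (1994), 1223--1229.

\bibitem{Batista} M. Batista, \emph{Simons type equation in $\SSS^2\times\RR$ and $\HHH^2\times\RR$ and applications}, Ann. Inst. Fourier \textbf{61} (2011), 1299--1322.

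\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{Hypersurfaces with constant scalar curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{GM} J. A. G\'alvez and P. Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. \textbf{116} (2020), 459--480; arXiv:1603.07153.

\bibitem{HH} W.-T. Hsiang and W.-Y. Hsiang, \emph{On the uniqueness of isoperimetric solutions and imbedded soap bubbles in non-compact symmetric spaces, I}, Invent. Math. \textbf{98} (1989), 39--58.

\bibitem{Leung} P. F. Leung, \emph{An estimate on the Ricci curvature of a submanifold and some applications}, Proc. Amer. Math. Soc. \textbf{114} (1992), 1051--1061.

\bibitem{LEN} R. F. de Lima, M. F. Elbert and B. Nelli, \emph{On stability and isoperimetry of constant mean curvature spheres of $\HHH^n\times\RR$ and $\SSS^n\times\RR$}, arXiv:2301.11038 (2023).

\bibitem{LMS} R. F. de Lima, F. Manfio and J. P. dos Santos, \emph{Hypersurfaces of constant higher-order mean curvature in $M\times\RR$}, Ann. Mat. Pura Appl. \textbf{201} (2022), 2979--3028; arXiv:2008.09805.

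\bibitem{Okumura} M. Okumura, \emph{Hypersurfaces and a pinching problem on the second fundamental tensor}, Amer. J. Math. \textbf{96} (1974), 207--213.

\bibitem{Pedrosa} R. H. L. Pedrosa, \emph{The isoperimetric problem in spherical cylinders}, Ann. Global Anal. Geom. \textbf{26} (2004), 333--354.
\end{thebibliography}
\end{document}
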